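\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\FF{\mathbb F}
\def\I{\mathbb I}\def\II{\mathbb I_0}
\def\A{\mathcal A}\def\cZ{\mathcal Z}\def\cF{\mathcal F}
\def\g{\mathfrak g}\def\U{\mathbf U}\def\tU{\widetilde{\mathbf U}}
\def\tUi{\widetilde{\mathbf U}^\imath}
\def\bS{\mathbf S}\def\bD{\mathbf D}\def\hD{\widehat{\mathbf D}}
\def\hH{\widehat{\mathbf H}}\def\bN{\mathbf N}\def\bP{\mathbf P}
\def\ff{\mathbf f}\def\bff{\overline{\mathbf f}}
\def\TT{\mathbf T}\def\bs{\mathbf r}
\def\ad{\operatorname{ad}}\def\Sym{\operatorname{Sym}}
\def\len{\operatorname{len}}
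\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\title[Affine iquantum groups over commutative rings]{Drinfeld presentations of quasi-split affine $\mathrm{i}$quantum groups over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37.}
\keywords{Affine iquantum groups, Drinfeld presentation, Integral forms, Roots of unity}

\begin{abstract}
The Drinfeld presentations of quasi-split affine iquantum groups, completed by Lu, Pan, Wang and Zhang in type ${\rm AIII}_{2r}^{(\tau)}$, are theorems over $\Q(v)$. We extend them to commutative coefficient rings, for all quasi-split ADE types of rank at least two. We first give a Drinfeld presentation of the De Concini--Kac form. The algebra defined by the Serre type relations is larger at roots of unity. In its Drinfeld presentation the scaling $z\mapsto Cz$ becomes a formal series commuting with $z\mapsto v^2z$, and the imaginary root vectors do not commute. In type ${\rm AIII}_{2r}^{(\tau)}$ we find exactly the rings over which each presentation holds.
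\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lu, Pan, Wang and Zhang \cite{LPWZ25} gave a Drinfeld presentation over $\Q(v)$ for the affine iquantum group $\tUi$ of type AIII$_{2r}^{(\tau)}$, whose Satake diagram is
\begin{equation}
\begin{tikzpicture}[baseline=0,every node/.style={inner sep=2pt}]
\node (o) at (0,0) {$0$};
\node (a) at (1.3,.6) {$1$};\node (b) at (3.6,.6) {$r-1$};\node (c) at (5.4,.6) {$r$};
\node (d) at (1.3,-.6) {$2r$};\node (e) at (3.6,-.6) {$r+2$};\node (f) at (5.4,-.6) {$r+1$};
\draw (a)--(o)--(d) (b)--(c)--(f)--(e);
\draw[dashed] (a)--(b) (d)--(e);
\draw[<->] (6.1,.6) to[bend left] node[right]{$\tau$} (6.1,-.6);
\end{tikzpicture}
\end{equation}
We extend their theorem to commutative rings, and thus to roots of unity and positive characteristic. The proof applies to every quasi-split Satake diagram $(\I,\tau)$ of untwisted affine ADE type with $\tau0=0$ and at least three nodes.
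\vspace{2mm}

The loop presentation of affine quantum groups is due to Drinfeld \cite{Dr88}, with proofs by Beck \cite{Be94} and Damiani \cite{Da15}. The iquantum groups are the coideal subalgebras of Letzter and Kolb \cite{Let99,Ko14}, taken here in the universal form of \cite{LW22}. After the work of Baseilhac and Kolb \cite{BK20} in rank one, their Drinfeld presentations were found in \cite{LW21,Z22} for split types and in \cite{LWZ23,LWZ24,LPWZ25} for the other quasi-split types. They underlie the K-theoretic realization in \cite{LSX26} and the shifted algebras of \cite{LWW26}. In all these presentations $v$ is an indeterminate. Related work at special values of $v$ includes \cite{BeK96} on affine quantum groups at roots of unity, \cite{JJ26} on divided power forms of twisted affine quantum groups, and \cite{SZ26} on iquantum groups of finite type.

Let $R$ be a commutative ring with a unit $v$ such that $v-v^{-1}$, which is a denominator in the relations, is invertible. In types D and E we also assume that $[2]=v+v^{-1}$ is invertible. There are two iquantum groups over $R$:
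\begin{enumerate}
\item[(\texttt A)] the De Concini--Kac form $\tUi_R$, obtained by base change from the lattice generated by the Chevalley generators;
\item[(\texttt B)] the $R$-algebra $\bS_R$ defined by the Serre type relations.
\end{enumerate}

Theorem~\ref{thm:DCK} gives a Drinfeld presentation of $\tUi_R$ for every such $R$. If $2$ and $[2]$ are invertible, the relations are the known ones. Some of them must be halved if $2$ is not invertible, and two further families are used if $[2]$ is not invertible.

Our main result, Theorem~\ref{thm:main}, concerns $\bS_R$. In the known relations the central element $C$ enters through the substitution $z\mapsto Cz$. We replace this by
\[
\varphi(z)=Cz\Big(1+\sum_{m\ge3}\gamma_mz^m\Big),\qquad \varphi(v^2z)=v^2\varphi(z),
\]
where the $\gamma_m$ are new central generators. This gives an algebra $\hD_R$ with explicit current relations. We construct a surjection $\bS_R\to\hD_R$ and prove that, for $r\ge2$, it is \emph{an isomorphism if and only if $[2]$ is invertible in $R$}. For $r=1$ the condition is that $[2][3]$ is invertible.

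It follows that the presentation of \cite{LPWZ25} holds for $\bS_R$ with no new generators exactly when all $v^{2m}-1$ $(m\ge1)$ are invertible. Over a field this says that $v$ is not a root of unity. At a root of unity the algebra $\tUi_R$ is not even finitely presented; see Corollary~\ref{cor}.
\vspace{2mm}

The algebra $\tUi$ has no triangular decomposition, and its current Serre relations have complicated right-hand sides. We observe that all the quadratic and Serre relations say one thing: suitable normal ordered products of the currents satisfy the relations of one half of the quantum loop algebra. In this form the relations can be deformed, and a PBW theorem can be proved over any ring. This is a loop version of the star products that Kolb and Yakimov \cite{KY20} use for the Chevalley generators. It bounds $\bS_R$ from below. The matching upper bound uses a reflection argument of the kind used for Kac--Moody algebras in \cite{GK81}. The $\gamma_m$ are analogous to the extra classes in characteristic $p$ in the module $\Omega^1/d$, which governs central extensions of loop algebras \cite{Ka84}.

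We do not treat the types $A_1$ and BCFG, or the types D and E when $[2]$ is not invertible. For the rings where $\bS_R\to\hD_R$ has a kernel, we give no current presentation of $\bS_R$.
\vspace{2mm}

Section~\ref{sec:iQG} fixes notation and recalls the results over $\Q(v)$. Section~\ref{sec:loop} proves auxiliary statements on quantum loop algebras. In Section~\ref{sec:Dr} we define $\hD_R$ and prove the main theorems, assuming a PBW property that is verified in Section~\ref{sec:PBW}.

\section{Affine iquantum groups and their integral forms}\label{sec:iQG}

In this section we define $\tUi_R$ and $\bS_R$, and collect what we use from the theory over $\Q(v)$.

\subsection{The Serre presentation}

Let $\g$ be a simple Lie algebra of type ADE and rank at least $2$, with set of nodes $\II$ and highest root $\theta$. Let $(c_{ij})$ be the affine Cartan matrix on $\I=\II\cup\{0\}$, with simple roots $\alpha_i$ and form $(\alpha_i,\alpha_j)=c_{ij}$. Let $h$ be the height of $\delta=\alpha_0+\theta$. Fix a diagram involution $\tau$ with $\tau0=0$; the identity is allowed. We write
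\begin{gather*}
\xi=v-v^{-1},\qquad [m]=\xi^{-1}(v^m-v^{-m}),\qquad [x,y]_a=xy-ayx,\\
\Delta(z)=\sum_{k\in\Z}z^k,\qquad g_c(z)=\frac{v^c-z}{1-v^cz},\qquad g_{ij}=g_{c_{ij}}.
\end{gather*}
The functions $g_c^{\pm1}$ are always expanded as power series in their argument.

Put $\A=\Z[v^{\pm1},\xi^{-1}]$ in type A, and $\A=\Z[v^{\pm1},\xi^{-1},[2]^{-1}]$ in types D and E. Let $\A'$ be obtained from $\A$ by inverting $[2]$, and also $[3]$ if $\g$ has type $A_2$. Throughout, $R$ is a commutative $\A$-algebra.

Let $\tU$ be the Drinfeld double affine quantum group over $\Q(v)$, with generators $E_i,F_i$ and invertible $K_i,K_i'$ $(i\in\I)$; see \cite[\S2.2]{LPWZ25}. The iquantum group $\tUi$ is the subalgebra generated by $B_i=F_i+E_{\tau i}K_i'$ and $k_i^{\pm1}$, where $k_i=K_iK'_{\tau i}$. By \cite{CLW21}, its defining relations are
\begin{equation}\label{Serre}
\begin{gathered}
k_ik_j=k_jk_i,\qquad k_iB_j=v^{c_{\tau i,j}-c_{ij}}B_jk_i,\\
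[B_i,B_j]=\delta_{j,\tau i}\,\xi^{-1}(k_j-k_i)\quad\text{if }c_{ij}=0,\\
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=\delta_{i,\tau i}\,vk_iB_j-\delta_{j,\tau i}\,v[2](k_iB_i+B_ik_j)\quad\text{if }c_{ij}=-1.
\end{gathered}
\end{equation}
It is graded by $\deg B_i=\alpha_i$ and $\deg k_i=\alpha_i+\alpha_{\tau i}$.

Let $\bS_R$ be the $R$-algebra with generators $B_i,k_i^{\pm1}$ and relations \eqref{Serre}. Let $\tUi_\A$ be the image of $\bS_\A$ in $\tUi$, and put $\tUi_R=R\otimes_\A\tUi_\A$. Write $\bP_R=R[k_i^{\pm1}\mid i\in\I]$. In any quotient of $\bS_R$, the subscript $\le n$ denotes the $\bP_R$-span of the words of length at most $n$ in the $B_i$.

Let $\ff$ be the $\A$-algebra with generators $f_i$ $(i\in\I)$ and the quantum Serre relations, and let $\ff_n$ be its part of height $n$. The quotient $\bff$ of $\ff$ by its torsion is identified with the $\A$-subalgebra generated by the $F_i$, or by the $E_i$. The relations \eqref{Serre} give surjections
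\begin{equation}\label{gr}
\bP_R\otimes_\A\ff_n\longrightarrow \bS_{R,\le n}/\bS_{R,\le n-1}.
\end{equation}
Write $\tU=\tU^0\otimes\U^-\otimes\U^+$. Let $\pi_n\colon\tU\to\tU^0\otimes\U^-_n$ apply the counit to $\U^+$ and project $\U^-$ to height $n$. This map is left $\tU^0$-linear, and
\begin{equation}\label{pi}
\pi_n(\tUi_{\le n-1})=0,\qquad \pi_n(B_{i_1}\cdots B_{i_n})=F_{i_1}\cdots F_{i_n},\qquad \pi_n(\tUi_\A)\subset\tU^0_\A\otimes\bff_n.
\end{equation}
Here $\tU^0_\A$ is the Laurent polynomial ring in the $K_i,K_i'$ over $\A$. It has $\bP_\A$ as a direct summand.

\subsection{The Drinfeld presentation over $\Q(v)$}

Let $\bs_i$ be the longest element of the Weyl group of $\{i,\tau i\}$. For $i\in\II$, let $\varpi_i$ be the translation by the sum of the fundamental weights $\omega_j$, $j\in\{i,\tau i\}$, so that $\varpi_i\alpha_i=\alpha_i-\delta$. The extended relative braid group acts on $\tUi$ by automorphisms $\TT_w$, with $\TT_i=\TT_{\bs_i}$ \cite{WZ23,Z23}. We use the following properties; see \cite[Theorem~2.2, Proposition~2.4]{LPWZ25} and \cite[\S2]{LWZ24}.
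\begin{enumerate}
\item[(T1)] $\TT_i$ acts on degrees by $\bs_i$, and $\TT_i(k_\beta)\in\pm v^{\Z}k_{\bs_i\beta}$. The element $\TT_i(B_i)$ is $B_i$ or $B_{\tau i}$ times a unit of $\bP_\A$. For $j\ne i,\tau i$, the elements $\TT_i^{\pm1}(B_j)$ are polynomials over $\Z[v^{\pm1}]$ in $B_j,B_i,B_{\tau i},k_i,k_{\tau i}$, linear in $B_j$.
\item[(T2)] $\TT_w(B_i)=B_j$ if $w\alpha_i=\alpha_j$.
\item[(T3)] $\TT_j$ commutes with $\TT_{\varpi_i}$ if $i,j\in\II$ and $j\ne i,\tau i$.
\end{enumerate}

The real root vectors are $B_{i,k}=\pm\TT_{\varpi_i}^{-k}(B_i)$, with $B_{i,0}=B_i$. Let $\Theta_{i,m}$ be the imaginary root vectors and $C\in\pm v^\Z k_\delta$ the central element of \cite{LW21,LWZ23,LWZ24,LPWZ25}. Put
\[
B_i(z)=\sum_{k\in\Z}B_{i,k}z^k,\qquad
\Psi_i(z)=\sum_{m\ge0}\Psi_{i,m}z^m=k_{\tau i}\Big(1+\xi\sum_{m\ge1}\Theta_{i,m}z^m\Big).
\]
For any family of currents $X_i(z)$, write
\[
\mathbb S_{ij}^X=X_i(w_1)X_i(w_2)X_j(z)-[2]X_i(w_1)X_j(z)X_i(w_2)+X_j(z)X_i(w_1)X_i(w_2).
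\]
We also need three series, expanded in nonnegative powers of the displayed ratios:
\[
\eta_0=\frac{v^2-\frac{w_2}{w_1}}{(v-\frac{w_2}{z})(1-v\frac z{w_1})},\quad
\eta_1=\frac{1-v\frac z{w_2}}{(v-\frac z{w_1})(v^2-\frac{w_1}{w_2})},\quad
\eta_2=\frac{1-v\frac{w_2}z}{(1-v\frac{w_1}z)(1-v^2\frac{w_2}{w_1})}.
\]

\begin{theorem}[\cite{LW21,LWZ23,LWZ24,LPWZ25}]\label{thm:generic}
The $\Q(v)$-algebra $\tUi$ has generators $B_{i,k}$, $\Psi_{i,m}$, $\Psi_{i,0}^{-1}$, $C^{\pm1}$ $(i\in\II)$ and the following defining relations. The element $C$ is central, the $\Psi_{i,m}$ commute, and, with $c=c_{ij}$,
\begin{gather}
\Psi_i(z)B_j(w)=g_{ij}(z/w)\,g_{\tau i,j}(Czw)^{-1}B_j(w)\Psi_i(z),\label{D1}\\
[B_i(z),B_j(w)]=\delta_{j,\tau i}\,\xi^{-1}\Delta(Czw)\big(\Psi_i(z)-\Psi_j(w)\big)\quad\text{if }c=0,\label{D2}\\
\begin{aligned}
&(v^cz-w)B_i(z)B_j(w)+(v^cw-z)B_j(w)B_i(z)\\
&\quad=-\delta_{j,\tau i}\,\xi^{-1}\Delta(Czw)\big((v^cz-w)\Psi_j(w)+(v^cw-z)\Psi_i(z)\big)\quad\text{if }c\ne0,
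\end{aligned}\label{D3}\\
\begin{aligned}
&\Sym_{w_1,w_2}\mathbb S^B_{ij}=\Sym_{w_1,w_2}\Big(\delta_{i,\tau i}\,\eta_0\Delta(Cw_1w_2)B_j(z)\Psi_i(w_2)\\
&\qquad-\delta_{j,\tau i}\,v[2]\Delta(Cw_2z)B_i(w_1)\big(\eta_1\Psi_j(z)+\eta_2\Psi_i(w_2)\big)\Big)\quad\text{if }c=-1.
\end{aligned}\label{D4}
\end{gather}
\end{theorem}

See \cite[Theorem~4.9]{LPWZ25} for type AIII$_{2r}^{(\tau)}$, and \cite[Definition~2.1, Remark~2.2]{LWW26} for a list covering all types. There the right side of \eqref{D4} has $\Psi$ on both sides of $B$. We have moved $\Psi$ to the right by \eqref{D1} and added the coefficients. For $\eta_1$ and $\eta_2$ the addition reduces to $g_{-1}(a)-v=-v\xi/(v-a)$ and $v-g_{-1}(a)^{-1}=-v\xi a/(1-va)$. For $\eta_0$ it is the identity
\[
[2]b(v^2\rho-1)+(1+ab)(v^2-\rho)=\xi(1-v^2ab)\eta_0,\qquad a=\tfrac{w_2}z,\quad b=\tfrac z{w_1},\quad \rho=\tfrac{g_{-1}(a)}{g_{-1}(b)}.
\]

\subsection{Root vectors of loop degree one}

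\begin{lemma}\label{lem:low}
\textup{(1)} For $i\in\II$, the elements $B_{i,-1}$ and $\Psi_{i,1}$ are $\bP_\A$-linear combinations of words in the $B_j$ that contain $B_0$ at most once and have length at most $h-1$ and $h$, respectively.

\textup{(2)} $B_0$ is a $\bP_\A$-linear combination of products in which one factor is some $B_{j,-1}$ or $\Psi_{j,1}$ and the others are $B_l$ with $l\in\II$.
\end{lemma}

\begin{proof}
Let $\U_+$ be the $\A$-subalgebra generated by the $B_j$ and $k_j$, without inverses. We claim that $\TT_{\varpi_i\bs_i}(B_j)\in\U_+$ for $j\in\{i,\tau i\}$. In type AIII$_2^{(\tau)}$ this is (T1), since $\varpi_i\bs_i=\bs_0$. In the other types $\TT_w(B_j)\in\U_+$ whenever $w\alpha_j>0$. Indeed, the usual induction on the length \cite[40.1.2]{Lus93} reduces this to $w\in\langle\bs_j,\bs_l\rangle$, a group of order at most $8$. There (T2) shows that $\TT_w(B_j)$ is a generator or has the form $\TT_l^{\pm1}(B_{j'})$ with $j'\in\{j,\tau j\}$, and (T1) applies.

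The element $\TT_{\varpi_i\bs_i}(B_j)$ has degree $\delta-\alpha_i$ or $\delta-\alpha_{\tau i}$. As $B_{i,-1}$ is such an element times a unit of $\bP_\A$, part (1) holds for $B_{i,-1}$. If $c=c_{i,\tau i}\ne-1$, then \eqref{D2} and \eqref{D3} give $\Psi_{i,1}=\xi v^{-c}C[B_i,B_{\tau i,-1}]_{v^c}$, which proves (1) for $\Psi_{i,1}$.

Consider type AIII$_{2r}^{(\tau)}$, and put $X_a=\TT_{a-1}^{-1}\cdots\TT_1^{-1}(B_0)$, so that $X_1=B_0$. By \cite[\S4.1, Lemma~4.6, proof of Theorem~4.7]{LPWZ25}, for $a<r$ and $i\in\{r,r+1\}$,
\begin{gather*}
X_{a+1}=[B_{\tau a},[B_a,X_a]_v]_v-vX_ak_{\tau a},\qquad [B_a,X_{a+1}]_{v^{-1}}=v^{-1}[B_a,X_a]_vk_a,\\
\Psi_{i,1}=\xi v\big(C[B_i,B_{\tau i,-1}]_{v^{-1}}\pm X_rk_ik_{\tau i}\big).
\end{gather*}
These formulas complete the proof of (1). Solving them for $X_r,X_{r-1},\dots,X_1$ in turn proves (2) in this type.

In the other types choose $i=\tau i$ in $\II$. Both $\alpha_i$ and $\theta$ are long relative roots, so $u\alpha_i=\theta$ for some $u\in\langle\bs_j\mid j\in\II\rangle$. In type AIII$_{2r-1}^{(\tau)}$ take $u=\bs_1\cdots\bs_{r-1}$. The lengths of $u$ and $\varpi_i$ add, so (T2) gives $B_0=\TT_u\TT_{\varpi_i\bs_i}(B_i)$. It therefore suffices to show that each $\TT_j$ occurring in $\TT_u$ preserves the span of the products in (2) with a factor $B_{a,-1}$, $a\in\II$.

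If $a\ne j,\tau j$, then $\TT_j(B_{a,-1})=\pm\TT_{\varpi_a}\TT_j(B_a)$ lies in this span. Otherwise $a$ has a neighbor $l\in\II\setminus\{j,\tau j\}$ with $\tau l=l$ or $c_{\tau l,a}=0$. By \eqref{D3},
\[
Y:=[B_{a,-1},B_l]_v=v[B_a,B_{l,-1}]_{v^{-1}}.
\]
Applying $\TT_{\varpi_a}$ to \eqref{Serre} shows that $vB_{a,-1}k_l$ equals $[Y,B_l]_{v^{-1}}$ in the first case and $[Y,B_{\tau l}]$ in the second. This expresses $B_{a,-1}$ through $B_{l,-1}$, which was treated already.
\end{proof}

\section{Integral forms of quantum loop algebras}\label{sec:loop}

This section contains auxiliary facts on ordinary quantum groups. We give proofs because we need them over $\A$ and $\A'$.

\subsection{The algebra $\bN$}

Call a series $\sum F_{k,l}z^kw^l$ \emph{alternating} if $F_{k,l}+F_{l,k}=0$ and $F_{k,k}=0$ for all $k,l$. Equivalently, it has the form $E(z,w)-E(w,z)$. Multiplication by a symmetric Laurent polynomial preserves this property.

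Let $\bN$ be the $\A$-algebra generated by the coefficients of $x_i(z)=\sum_{k\in\Z}x_{i,k}z^k$ $(i\in\II)$, with the following relations.
\begin{enumerate}
\item[(N1)] $[x_i(z),x_j(w)]=0$ if $c_{ij}=0$, and $(z-vw)x_i(z)x_j(w)=(vz-w)x_j(w)x_i(z)$ if $c_{ij}=-1$.
\item[(N2)] $(v^2z-w)x_i(z)x_i(w)$ is alternating.
\item[(N3)] $\mathbb S^x_{ij}$ is alternating in $w_1,w_2$ if $c_{ij}=-1$.
\end{enumerate}
In type $A_n$, with nodes $1,\dots,n$ in order and $y_i(z)=[x_{i+1,0},x_i(z)]_{v^{-1}}$, we add:
\begin{enumerate}
\item[(N4)] $v(z-w)x_i(z)y_i(w)+(v^2-1)z\,y_i(z)x_i(w)+(v^2w-z)y_i(w)x_i(z)=0$ for $i<n$.
\item[(N5)] $[x_i(w_1),[x_{i+1}(z_1),[x_i(w_2),x_{i-1}(z_2)]_{v^{-1}}]_{v^{-1}}]$ is alternating in $w_1,w_2$ for $1<i<n$.
\end{enumerate}
Give $x_{i,k}$ the weight $\alpha_i$. For $y$ of weight $\beta$ put $\ad_j(y)=x_{j,0}y-v^{(\alpha_j,\beta)}yx_{j,0}$. Then $\ad_j(yy')=\ad_j(y)y'+v^{(\alpha_j,\beta)}y\ad_j(y')$.

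\emph{If $[2]$ is invertible, then \textup{(N4)} and \textup{(N5)} follow from \textup{(N1)--(N3)}.} To see this, put $P=x_i(z)y_i(w)$ and $Q=y_i(z)x_i(w)$. Then $vP-Q$ is alternating by (N3), and $(v^2z-w)(P+vQ)$ is alternating by $\ad_{i+1}$ of (N2). Eliminating $P(w,z)$ gives $[2]$ times (N4). The operators $\ad_j$ satisfy the Serre relations, so
\[
[2]\ad_i\ad_{i+1}\ad_i(x_{i-1,k})=(\ad_i^2\ad_{i+1}+\ad_{i+1}\ad_i^2)(x_{i-1,k})=0.
\]
By (N3) the same computation works with $x_{i,0}$ and $x_{i+1,0}$ replaced by arbitrary linear combinations of modes. This gives (N5).

Let $\U=\tU/(K_iK_i'-1,\,K_\delta-1)$ be the quantum loop algebra, graded by $\deg E_i=-\deg F_i=\alpha_i$. Its braid symmetries satisfy $T_i(E_i)=-F_iK_i$ and, for $c_{ij}=-1$,
\[
T_i(E_j)=-[E_i,E_j]_{v^{-1}},\qquad T_i^{-1}(E_j)=-[E_j,E_i]_{v^{-1}}.
\]
By \cite{Be94,Da15}, $\U$ is generated by $x^+_{i,k}=\pm T_{\omega_i}^{-k}(E_i)$, $x^-_{i,k}=\pm T_{\omega_i}^{k}(F_i)$ and the coefficients of power series $\psi_i^\pm(z)=K_i^{\pm1}+\sum_{m\ge1}\psi^\pm_{i,m}z^m$, with the following defining relations. The $x^+$ satisfy (N1)--(N3), the $x^-$ satisfy the opposite relations, the $\psi^\pm$ commute, and
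\begin{equation}\label{loop}
\begin{gathered}
\psi^+_i(z)x_j^\pm(w)=g_{ij}(z/w)^{\pm1}x_j^\pm(w)\psi_i^+(z),\qquad
\psi^-_i(z)x_j^\pm(w)=g_{ij}(zw)^{\mp1}x_j^\pm(w)\psi_i^-(z),\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\,\xi^{-1}\Delta(z/w)\big(\psi_i^+(w)-\psi_i^-(w^{-1})\big).
\end{gathered}
\end{equation}
The element $x_{i,k}^\pm$ has degree $k\delta\pm\alpha_i$. We have $x^+_{i,k}\in\U^+$ for $k\ge0$ and $x^+_{i,k}\in\U^-K_i^{-1}$ for $k<0$. We map $\bN$ to $\U$ by $x_{i,k}\mapsto x^+_{i,k}$.

\subsection{A basis in type A}

Over the field of rational functions, bases of the following kind appear in \cite{Ts21}.

\begin{lemma}\label{lem:A}
In type $A_n$, order the elements $e_{ab,k}=\ad_b\cdots\ad_{a+1}(x_{a,k})$ $(a\le b,\ k\in\Z)$ lexicographically by $(a,k,b)$. Their ordered monomials form an $\A$-basis of $\bN$.
\end{lemma}

\begin{proof}
At $v=1$ the images of the $e_{ab,k}$ in $\U$ specialize to a basis of $\mathfrak n^+[t^{\pm1}]$. So the ordered monomials are linearly independent, and we must show that they span. Write $e_{a,k}=e_{1a,k}$, with generating series $e_a(z)$. Let $\bN'$ be the subalgebra generated by the $x_{j,k}$ with $j\ge2$, and $\bN'_+$ its augmentation ideal.

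\emph{Step 1.} In the left module $\bN/\bN\bN'_+$, with generator $u_0$, put $u_a(k)=e_{a,k}u_0=x_{a,0}\cdots x_{2,0}x_{1,k}u_0$. The modes of $x_j$ kill $u_a$ for $j\ge a+2$. Hence (N1) and induction on $a$ give $x_{a+1,l}u_a(k)=v^{-al}u_{a+1}(k+l)$.

Let $a\ge2$. Applying (N3) and (N5) to $u_{a-2}$ shows that
\[
x_{a,l}x_{a,l'}u_{a-1}(k)\quad\text{and}\quad x_{a,l}x_{a+1,0}x_{a,l'}u_{a-1}(k)
\]
are alternating in $l,l'$. Taking first $l=l'=0$ and then $l'=0$, we get $x_{a,l}u_a(k)=x_{a,l}u_{a+1}(k)=0$. Thus $x_{a,l}u_b(k)=0$ for all $b\ge a$, and the $u_b(k)$ span an $\bN'$-submodule. By induction on the length of words, $\sum_k\bN'x_{1,k}\bN'=\sum_{a,k}e_{a,k}\bN'$. So $\bN$ is spanned by words in the $e_{a,k}$ followed by elements of $\bN'$. By induction on $n$, it remains to order these words.

\emph{Step 2.} We have $\ad_j(e_{a,k})=\delta_{j,a+1}e_{a+1,k}$ for $j\ge2$. This is clear for $j>a$. For $j=a$ and $j=a-1$ it follows from (N3) and (N5), bracketed with $e_{j-2,k}$ when $j>2$. For $j<a-1$ it follows because $\ad_j$ commutes with $\ad_b$ for $b\ge j+2$.

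For $a<b$ put $P(z,w)=e_a(z)e_b(w)$ and $Q(z,w)=e_b(z)e_a(w)$. We claim:
\begin{enumerate}
\item[(i)] $vP-Q$ is alternating;
\item[(ii)] $v(z-w)P(z,w)+(v^2-1)zQ(z,w)+(v^2w-z)Q(w,z)=0$;
\item[(iii)] $(v^2z-w)e_a(z)e_a(w)$ is alternating;
\item[(iv)] $(v^2z-w)(P+vQ)$ is alternating.
\end{enumerate}
The operator $\ad_{b+1}$ raises $b$ in $P$ and $Q$, and $\ad_{a+1}$ raises $a$ if $a+1<b$. So (i) and (ii) follow from (N3) and (N4). Applying $\ad_{a+1},\ad_{a+2},\dots$ to (iii) gives (iv). For $a=1$, (iii) is (N2). To pass from $a$ to $b=a+1$, apply $\ad_b$ to (ii) and (iv). This shows that $(v^2z-w)e_b(z)e_b(w)$ is antisymmetric, and that its diagonal coefficients are killed by $2$ and by $[2]$. They vanish since $v[2]-2=v^2-1$ is a unit.

\emph{Step 3.} Let $k>l$. We work modulo products of two $e$'s with modes $(k',l')$, where $k'+l'=k+l$ and $l\le k'<k$. By (iii), $e_{a,k}e_{a,l}\equiv0$. If $k>l+1$, the coefficient of $z^kw^{l+1}$ in (ii) gives $P_{k,l}\equiv0$, and then (i) gives $Q_{k,l}\equiv0$. If $k=l+1$, then (ii) and (iv) give $vP_{k,l}+Q_{k,l}\equiv P_{k,l}+vQ_{k,l}\equiv0$, with the same conclusion. Finally $Q_{k,k}=vP_{k,k}$ by (i). Each of these rules lowers a word lexicographically and keeps its modes in a fixed interval. So the rewriting terminates.
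\end{proof}

\subsection{Skew derivations}

On the free algebra on the $x_{i,k}$, define automorphisms $\mathsf a_j(t),\mathsf b_j(t)$ and skew derivations $\partial_j(t),\partial'_j(t)$, with values in Laurent series in $t$, by
\begin{align*}
\mathsf a_j(t)x_i(z)&=g_{ji}(t/z)^{-1}x_i(z),&\mathsf b_j(t)x_i(z)&=g_{ji}(tz)^{-1}x_i(z),\\
\partial_j(t)x_i(z)&=\delta_{ij}\Delta(z/t),&\partial'_j(t)x_i(z)&=\delta_{ij}\Delta(zt),\\
\partial_j(uu')&=\partial_j(u)u'+\mathsf a_j(u)\partial_j(u'),&\partial'_j(uu')&=u\partial'_j(u')+\partial'_j(u)\mathsf b_j(u').
\end{align*}
These are loop versions of the maps in \cite[1.2.13]{Lus93}. Conjugation by the anti-involution $\sigma\colon x_{i,k}\mapsto x_{i,-k}$ exchanges $\mathsf a_j,\partial_j$ with $\mathsf b_j,\partial'_j$.

\begin{lemma}\label{lem:der}
All these operators descend to $\bN$, and $\partial_i(t)\partial'_j(s)=\partial'_j(s)\partial_i(t)$.
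\end{lemma}

\begin{proof}
By Lemma~\ref{lem:A} we may invert $[2]$, so only (N1)--(N3) need checking. They are clearly preserved by $\sigma$ and $\mathsf a_j$, so it suffices to treat $\partial$. It kills the relations (N1). It sends the series in (N2) to $E(z,w)-E(w,z)$, with $E=(v^2t-w)\Delta(z/t)x_i(w)$. For (N3) we compute
\begin{align*}
\partial_j(t)\mathbb S^x_{ij}&=\frac{\xi t\,\Delta(z/t)}{(w_1-vt)(w_2-vt)}\,(v^2w_1-w_2)x_i(w_1)x_i(w_2),\\
\partial_i(t)\mathbb S^x_{ij}&=\Delta(w_1/t)A(w_2)+\Delta(w_2/t)A'(w_1).
\end{align*}
The first is alternating by (N2). In the second, with $p=g_{-1}(t/z)^{-1}$ and $q=g_2(t/w)^{-1}$,
\begin{gather*}
A(w)=x_i(w)x_j(z)+(p-[2])x_j(z)x_i(w),\\
A'(w)=q(1-[2]p)x_i(w)x_j(z)+pq\,x_j(z)x_i(w),\\
A(w)+A'(w)=\frac{v\xi[2]t}{(z-vt)(v^2w-t)}\big((vz-w)x_i(w)x_j(z)+(vw-z)x_j(z)x_i(w)\big).
\end{gather*}
The last line vanishes by (N1), so $\partial_i(t)\mathbb S^x_{ij}$ is alternating too.

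On a product of currents, let $\partial_i(t)$ remove the factor in position $a$ and $\partial'_j(s)$ the one in position $b$. In either order the remaining currents get the same multipliers. There is one further multiplier, $g_{ij}(st)^{-1}$, exactly when $b<a$. So the two operators commute.
\end{proof}

\subsection{Projectivity}

Let $\U_{\A'}\subset\U$ be the $\A'$-subalgebra generated by the $E_i,F_i,K_i^{\pm1}$.

\begin{proposition}\label{prop:proj}
The $\A$-module $\bN$ is projective. The algebra $\U_{\A'}$ has the above Drinfeld presentation over $\A'$, and $\A'\otimes\bff$ is projective over $\A'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:A} we may work over $\A'$. For $J\subset\II$, let $\mathbb U_J$ be the $\A'$-algebra given by the Drinfeld generators and relations with indices in $J$, and put $\mathbb U=\mathbb U_{\II}$. For a word $u$ in the $x^+$, the relations \eqref{loop} give
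\[
\xi\,[u,x_j^-(t)]=\psi_j^+(t)\,\partial_j(t)(u)-\partial'_j(t^{-1})(u)\,\psi_j^-(t^{-1}).
\]
By Lemma~\ref{lem:der}, commuting a relation of $\bN$ with $x^-$ or $\psi^\pm$ produces no new relation. The standard argument (cf.\ \cite[\S3]{Her05}) then gives $\mathbb U\cong\bN^{\rm op}\otimes\A'[K_i^{\pm1},\psi^\pm_{i,m}]\otimes\bN$, and likewise for $\mathbb U_J$. In particular $\Q(v)\otimes\bN$ embeds in $\U$. If $|J|\le3$, the components of $J$ have type A, so $\mathbb U_J$ is free and embeds in $\U$.

Let $i\in\II$. The maps $T_i^{\pm1}$ send the generators with index $j$ into $\mathbb U_{\{i,j\}}$. For $j\ne i$ this holds because $T_i$ commutes with $T_{\omega_j}$. For $j=i$, the algebra $\mathbb U_{\{i\}}$ is generated by $K_i^{\pm1},x^\pm_{i,0},x^\pm_{i,\mp1}$. On these $T_i^{\pm1}$ acts by the formulas for $\widehat{\mathfrak{sl}}_2$ \cite[Proposition~3.8]{Be94}, whose only denominator is $[2]$. Each relation involves at most two indices, so its image under $T_i^{\pm1}$ can be checked in some $\mathbb U_J$ with $|J|\le3$. Hence $T_i$ lifts to an automorphism of $\mathbb U$.

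Let $\bN[i]\subset\bN$ be generated by the $x_{j,k}$ and $\ad_i(x_{j,k})$ with $j\ne i$. Then $\sigma T_i^{-1}$ gives isomorphisms of weight spaces $\bN[i]_\beta\cong\bN[i]_{s_i\beta}$. Step~1 of Lemma~\ref{lem:A}, for type $A_2$, shows that $\bN=\sum_b\bN[i]\,b$, where $b$ runs over the ordered monomials in the $x_{i,k}$.

Suppose that $\sum y_bb=0$ in $\U$, with $y_b$ in the image of $\bN[i]$. We claim that all $y_b=0$. Write $b=b_-b_+$, where $b_-$ contains the negative modes. The $T_{\omega_j}$ with $j\ne i$ fix $b$ and shift the modes of the $x_j$. If these modes are all made negative, then $y_bb_-\in\U^-\U^0$, because $[E_i,fK_j^{-1}]_{v^{-1}}=[E_i,f]K_j^{-1}$ for $c_{ij}=-1$. As $b_+\in\U^+$, we get $\sum_{b_-}y_bb_-=0$ for each $b_+$. If instead the modes are all made positive, then $y_b\in\U^+$, and the claim follows.

Now induct on the height of $\beta$. If $\bN_\gamma$ is projective, it embeds in $\U$, and by the claim $\bN[i]_\gamma$ is a direct summand of it. Given $\beta\ne0$, choose $i$ with $(\beta,\alpha_i)>0$. Then $\bN[i]_\beta\cong\bN[i]_{s_i\beta}$ and the $\bN[i]_{\beta-s\alpha_i}$ $(s\ge1)$ are projective, so they embed in $\U$. By the claim, $\bN_\beta$ is a direct sum of copies of them.

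Thus $\mathbb U$ is projective and embeds in $\U$. Its image lies in $\U_{\A'}$. It is stable under the $T_i^{\pm1}$ and $T_{\omega_i}^{\pm1}$ $(i\in\II)$, which generate the extended braid group. So it contains $E_0,F_0$ and equals $\U_{\A'}$. Finally, applying the counit to $\U^-\U^0$ exhibits $\A'\otimes\bff$ as a direct summand of $\U_{\A'}$.
\end{proof}

\subsection{A bound on the torsion of $\ff$}

Define $\ad_i$ on $\ff$ as before, with $f_i$ in place of $x_{i,0}$. Put $f_j'=\ad_if_j$ if $c_{ij}=-1$. Let $S$ be a Serre element in $f_j,f_l$, with $j,l\ne i$. Suppose that each of its words has $p$ letters adjacent to $i$, and let $S'$ be obtained by priming these letters. The Leibniz rule and the relations $\ad_i^{1-c_{ij}}f_j=0$ give
\begin{equation}\label{adp}
\ad_i^p(S)=[p]!\,S'.
\end{equation}
Here $p\le2$, except that $p=3$ in type $A_2$.

\begin{proposition}\label{prop:tors}
Over $\A'$, the kernel of $\ff\to\bff$ is generated by elements $\zeta_m$ of degree $m\delta$ $(m\ge3)$ such that, modulo $\zeta_3,\dots,\zeta_{m-1}$, the element $\zeta_m$ is central and killed by $v^{2m}-1$.
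\end{proposition}

\begin{proof}
\emph{Step 1.} Let $U$ be the $\A'$-algebra defined by the Drinfeld--Jimbo relations of $\U$. It has a triangular decomposition $U^-\otimes U^0\otimes U^+$ with $U^\pm\cong\ff$. The $T_i^{\pm1}$ act on $U$. Indeed, the Serre relations not involving $i$ are preserved by \eqref{adp} and its mirror images. Every other identity to be checked lies in a sum of spaces $U^-_{-\beta}U^0U^+_{\beta'}$, with $\beta$ and $\beta'$ each supported on two nodes. These spaces are free, by the PBW bases of types $A_1\times A_1$ and $A_2$, so they embed in $\U$.

\emph{Step 2.} Now let $U$ be any graded quotient of this algebra that maps onto $\U_{\A'}$, has a triangular decomposition, and carries the $T_i^{\pm1}$ and the Chevalley involution. Suppose $U^+$ has torsion. Let $M$ be its torsion of the least height that occurs, and let $0\ne x\in M$ have degree $\beta$.

Write $x=\sum_sy_sE_i^s$, with homogeneous $y_s$ in the subalgebra generated by the $E_j$ and $T_i(E_j)$, $j\ne i$. Then $T_i^{-1}(y_s)\in U^+$. Applying $T_i^{-1}$ and the triangular decomposition of $\U$ shows that every $y_s$ is torsion. By minimality $x=y_0$, so $T_i^{-1}(x)$ is a nonzero torsion element of $U^+$ of degree $s_i\beta$. Hence $(\beta,\alpha_i)\le0$ for all $i\in\I$, which forces $\beta=m\delta$. Thus $T_i^{-1}M\subset M$, and by symmetry $T_iM\subset M$.

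The commutator $[x,F_i]$ is a torsion element of $U^0\otimes U^+_{m\delta-\alpha_i}$, hence zero. So $T_i(x)$ commutes with $T_i(E_i)=-F_iK_i$, and therefore $M$ is central in $U$. The quotient of $U$ by $M$ and its mirror image in $U^-$ again satisfies the hypotheses of this step, and its torsion starts in height at least $(m+1)h$. By induction it remains to show that $M$ is a cyclic module killed by $v^{2m}-1$. Note that $v^{2m}-1$ is a unit for $m\le2$.

\emph{Step 3.} By Proposition~\ref{prop:proj}, the kernel $\mathcal K$ of $U\to\U_{\A'}$ is spanned by the products $fke\in U^-U^0U^+$ with $f$ or $e$ torsion. Let $\varepsilon$ be the counit, and put $\lambda(fke)=\varepsilon(fk)e_{m\delta}$, where $e_{m\delta}$ is the component of degree $m\delta$. Then $\lambda(\mathcal K)=M$, and we claim that
\[
\lambda(uy)=\lambda(yu)=\varepsilon(u)\lambda(y)\qquad(u\in U,\ y\in\mathcal K).
\]
For generators $u$ this follows from $\varepsilon([E_i,f])=0$ and the minimality of $m$, except for the products $fkeF_i$ with $e$ torsion of degree $m\delta+\alpha_i$. By Step~2 such an $e$ is $E_ix$ with $x\in M$. Then $[e,F_i]=\xi^{-1}(K_i-K_i^{-1})x$, which contributes zero.

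Hence $\check U=U/(\mathcal K\cap\ker\lambda)$ is a graded extension of $\U_{\A'}$ by the ideal $M$. This ideal lies in degree $m\delta$, and $\check U$ acts on it through $\varepsilon$ on both sides.

\emph{Step 4.} The Drinfeld generators of degree other than $m\delta$ lift uniquely to $\check U$. Lift $\psi^+_{j,m}$ to $\xi[x^+_{j,m},x^-_{j,0}]$. All relations of degree other than $m\delta$ then hold. For $f=\sum a_kt^k$ put $x_j^\pm[f]=\sum a_kx^\pm_{j,k}$ and $Y_j[f]=[x_j^+[f],x^-_{j,0}]$.

The element $[x^+_{j,m-1-l},x^-_{j,l}]$ is independent of $l$. Commuting it with $K_j^{-1}\psi^+_{j,1}$ shows that
\[
\mu_j=[x^+_{j,m-l-1},x^-_{j,l+1}]-[x^+_{j,m-l},x^-_{j,l}]\in M
\]
is independent of $l$ too. Writing $\langle\cdot\rangle_m$ for the coefficient of $t^m$, we obtain
\[
\big[x_j^+[f_1],x_j^-[f_2]\big]=Y_j[f_1f_2]+\big\langle f_1\,t\tfrac{d}{dt}f_2\big\rangle_m\,\mu_j.
\]
Conjugation by $\psi_i^+(z)$ multiplies the argument of $x_j^\pm$ by $g_{ij}(zt)^{\pm1}$. Since $t\frac d{dt}\log g_c(zt)=\xi\sum_{a\ge1}[ac](zt)^a$, we get
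\[
\big[\psi^+_{i,a},Y_j[t^{m-a}]\big]=-\xi[ac_{ij}]\mu_j\qquad(a\ge1).
\]
Take $c_{ij}=-1$. For $a=m$ the left side vanishes, as $\xi Y_j[1]=K_j-K_j^{-1}$. So $(v^{2m}-1)\mu_j=0$. For $m\ge2$, computing $[\psi^+_{i,1},\psi^+_{j,m-1}]$ in two ways gives $\mu_j=-[m-1]\mu_i$. As $\II$ is connected, $M'=\sum_j\A'\mu_j$ is cyclic.

Modulo $M'$ the last relation in \eqref{loop} holds. The same conjugation then shows that the $\psi_i^\pm(z)$ commute with all $Y_j[f]$, and hence with each other. By Proposition~\ref{prop:proj}, the map $\check U/M'\to\U_{\A'}$ has a graded algebra section. Its image contains the Chevalley generators, so it is onto, and $M=M'$.
\end{proof}

\section{A Drinfeld presentation over commutative rings}\label{sec:Dr}

In this section we define the algebra $\hD_R$ and prove the main theorems. The proof of Proposition~\ref{prop:PBW} is deferred to Section~\ref{sec:PBW}.

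\subsection{The series $\varphi_i$}

Choose $o_i\in\{0,1\}$ for $i\in\II$, with different values at adjacent nodes. Put
\[
\cZ_R=R[C^{\pm1},\gamma_3,\gamma_4,\dots]\big/\big((v^{2m}-1)\gamma_m\mid m\ge3\big),\qquad
\varphi_i(z)=Cz\Big(1+\sum_{m\ge3}v^{o_im}\gamma_mz^m\Big).
\]
Then
\begin{equation}\label{phi}
\varphi_j(v^{c_{ij}}z)=v^{c_{ij}}\varphi_i(z)\qquad\text{if }c_{ij}\ne0.
\end{equation}
Define
\[
G_{ij}(z,w)=g_{ij}(z/w)\,g_{\tau i,j}(\varphi_i(z)w)^{-1},\qquad
\Gamma_{ij}(z,w)=G_{ij}(z,w)\,G_{i,\tau j}\big(z,\varphi_j(w)^{-1}\big).
\]
A priori $\Gamma_{ij}$ lies in $\cZ_R((w))[[z]]$. It becomes $1$ when all $\gamma_m$ are set to zero.

\begin{lemma}\label{lem:Gamma}
We have $\Gamma_{ij}(z,w)=\chi_{ij}(z,w)/\chi_{ji}(w,z)$ for some series $\chi_{ij}\in1+zw\cZ_R[[z,w]]$ in which $\gamma_m$ occurs only in total degree at least $m$.
\end{lemma}

\begin{proof}
Let $c=c_{ij}$. Put $Q_{ij}=(\varphi_j(w)-v^c\varphi_i(z))/(w-v^cz)$ if $c\ne0$, and $Q_{ij}=1$ if $c=0$. By \eqref{phi} this is an invertible power series. Substituting the definition of $g_c$ shows that $\chi'_{ij}=Q_{ij}\,g_{i,\tau j}(z\varphi_j(w))$ has the required ratio. We have $\Gamma_{ij}(0,w)=1$ by definition, and hence also $\Gamma_{ij}(z,0)=1$. So we may take $\chi_{ij}(z,w)=\chi'_{ij}(z,w)\chi'_{ij}(0,0)\chi'_{ij}(z,0)^{-1}\chi'_{ij}(0,w)^{-1}$.
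\end{proof}

\subsection{Normal ordered products and the presentation}

From now on $B_i(z)$ and $\Psi_i(z)$ also denote generating series of abstract generators. For currents $X_a=B_{i_a}(z_a)$ define the normal ordered product recursively, starting from the empty product $1$:
\begin{equation}\label{NO}
\begin{aligned}
\no{X_1\cdots X_n}={}&X_1\,\no{X_2\cdots X_n}\\
&+\xi^{-1}\sum_{a\ge2,\ i_a=\tau i_1}\frac{\Delta(z_1\varphi_{i_a}(z_a))}{\prod_{1<b<a}g_{i_ai_b}(z_a/z_b)}\,\Psi_{i_a}(z_a)\,\no{X_2\cdots\widehat{X_a}\cdots X_n}.
\end{aligned}
\end{equation}
Every coefficient is a finite sum. Sending $x_{i_1}(z_1)\cdots x_{i_n}(z_n)$ to \eqref{NO} coefficientwise defines a linear map $u\mapsto\no u$ on the free algebra on the $x_{i,k}$.

\begin{definition}\label{def}
Let $\hD_R$ be the $\cZ_R$-algebra generated by $B_{i,k}$, $\Psi_{i,m}$, $\Psi_{i,0}^{-1}$ $(i\in\II$, $k\in\Z$, $m\ge0)$, subject to
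\begin{align}
\Psi_i(z)\Psi_j(w)&=\Gamma_{ij}(z,w)\Psi_j(w)\Psi_i(z),\label{R1}\\
\Psi_i(z)B_j(w)&=G_{ij}(z,w)B_j(w)\Psi_i(z),\label{R2}\\
\no\rho&=0\quad\text{for every defining relation $\rho$ of $\bN$}.\label{R3}
\end{align}
Let $\bD_R$ be the quotient of $\hD_R$ by all the $\gamma_m$.
\end{definition}

Let us make \eqref{R3} explicit. \emph{In symmetrized form, the relations coming from \textup{(N1)--(N3)} are \eqref{D2}--\eqref{D4}, with each $\Delta(Cxy)\Psi_l(y)$ replaced by $\Delta(x\varphi_l(y))\Psi_l(y)$.} For (N1) and (N2) this is immediate from \eqref{NO}. For (N3), move $\Psi$ to the right by \eqref{R2} and rename $w_1,w_2$ under $\Sym$. The coefficients of the three kinds of terms $\xi^{-1}\Delta B\Psi$ are then
\begin{align*}
1+g_{-1}(z/w_1)^{-1}\big(g_{-1}(w_2/z)-[2]\big)&=-\xi\eta_0,\\
1+g_2(w_1/w_2)^{-1}\big(1-[2]g_{-1}(z/w_1)\big)&=\xi v[2]\eta_1,\\
-[2]+g_{-1}(w_1/z)^{-1}\big(1+g_2(w_2/w_1)\big)&=\xi v[2]\eta_2,
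\end{align*}
as required.

Let $\hH_R$ be the $\cZ_R$-algebra generated by the $\Psi_{i,m}$ and $\Psi_{i,0}^{-1}$, subject to \eqref{R1}. Give $B_{i,k}$ the \emph{loop degree} $|k|$. Give $\Psi_{i,m}$ and $\gamma_m$ the loop degree $m$, and $C^{\pm1},\Psi_{i,0}^{-1}$ the loop degree $0$. Let $\cF_d\subset\hD_R$ be the $R$-span of the products of total loop degree at most $d$.

\begin{proposition}\label{prop:PBW}
\textup{(1)} The ordered monomials in the $\Psi_{i,0}^{\pm1}$ and $\Psi_{i,m}$ $(m\ge1)$ form a $\cZ_R$-basis of $\hH_R$.

\textup{(2)} The map $u\otimes y\mapsto\no u\,y$ is a $\cZ_R$-linear isomorphism $\bN\otimes_\A\hH_R\to\hD_R$. If $[2]$ is invertible in $R$, then \textup{(N4)} and \textup{(N5)} may be omitted from \eqref{R3}.

\textup{(3)} The map $\hD_R\to\bD_R$ is injective on $\cF_2$.
\end{proposition}

By Propositions~\ref{prop:PBW} and \ref{prop:proj}, $\bD_\A$ is projective over $\A$. By Theorem~\ref{thm:generic} and the explicit form of \eqref{R3}, we have $\Q(v)\otimes\bD_\A=\tUi$. We may therefore regard $\bD_\A$ as a subalgebra of $\tUi$.

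\subsection{The homomorphism $\Upsilon$}

By Lemma~\ref{lem:low}(2) and Proposition~\ref{prop:PBW}(3), the element $B_0\in\tUi$ lies in $\bD_\A$ and has a unique lift $b_0\in\cF_1\subset\hD_\A$.

\begin{lemma}\label{lem:Ups}
There is a surjective homomorphism $\Upsilon_R\colon\bS_R\to\hD_R$ with
\[
B_0\mapsto b_0,\qquad C\mapsto C,\qquad B_i\mapsto B_{i,0},\qquad k_i\mapsto\Psi_{\tau i,0}\qquad(i\in\II).
\]
Moreover $\gamma_m\in\Upsilon_R(\bS_{R,\le mh})$ for all $m$.
\end{lemma}

\begin{proof}
We may take $R=\A$. The image of $k_0$ is determined by that of $C\in\pm v^\Z k_\delta$. Each word in \eqref{Serre} contains $B_0$ at most twice. So the image of each relation lies in $\cF_2$. It vanishes in $\bD_\A\subset\tUi$, and hence in $\hD_\A$. Thus $\Upsilon_\A$ exists.

Put $\mathcal E_n=\Upsilon_\A(\bS_{\A,\le n})$. The same argument transfers the identities of Lemma~\ref{lem:low}(1) to $\hD_\A$, so $B_{i,-1}\in\mathcal E_{h-1}$ and $\Psi_{i,1}\in\mathcal E_h$. The coefficient of $z$ in \eqref{R2} gives
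\[
\xi^{-1}[\Psi_{i,0}^{-1}\Psi_{i,1},B_{j,l}]=[c_{ij}]B_{j,l+1}-[c_{\tau i,j}]CB_{j,l-1}.
\]
Choose $i$ with $c_{ij}=-1$ to raise $l$, and with $c_{\tau i,j}=-1$ to lower $l$. By induction, $B_{j,l}\in\mathcal E_{|lh+1|}$ for all $l\in\Z$.

We now show that $\Psi_{j,m},\gamma_m\in\mathcal E_{mh}$ by induction on $m\ge2$, with $\gamma_2=0$. Let $i=\tau j$ and $c=c_{ij}$. By \eqref{R3}, the normal ordering of
\[
v^cx_{i,k}x_{j,k+m}-x_{j,k+m}x_{i,k}-x_{i,k+1}x_{j,k+m-1}+v^cx_{j,k+m-1}x_{i,k+1}
\]
vanishes. For $k=-1$ and $k=-2$, its four terms quadratic in $B$ lie in $\mathcal E_{mh}$. In general
\[
\no{x_{i,k}x_{j,l}}-B_{i,k}B_{j,l}=\xi^{-1}\big(\text{coefficient of $w^l$ in }\varphi_j(w)^k\Psi_j(w)\big).
\]
This correction has loop degree $l-k$, and is zero if $l<k$. By induction, all corrections lie in $\mathcal E_{mh}$, except possibly the part $v^c\xi^{-1}C^k(\Psi_{j,m}+kv^{o_jm}\gamma_m\Psi_{j,0})$ of the first one. So this element lies in $\mathcal E_{mh}$ for both values of $k$, and hence $\gamma_m$ and $\Psi_{j,m}$ do. All generators are now in the image.
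\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:DCK}
For every commutative $\A$-algebra $R$, the map that matches the Drinfeld generators is an isomorphism $\bD_R\cong\tUi_R$. This algebra is projective over $R$, and free in type A.
\end{theorem}

\begin{proof}
The composite $\bS_\A\to\hD_\A\to\bD_\A\subset\tUi$ is the natural map, and by Lemma~\ref{lem:Ups} its image is $\bD_\A$. So $\bD_\A=\tUi_\A$. Now change the base, and use Propositions~\ref{prop:PBW} and \ref{prop:proj} and Lemma~\ref{lem:A}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\A$-algebra. If $\g$ is not of type $A_2$, then $\Upsilon_R\colon\bS_R\to\hD_R$ is an isomorphism if and only if $[2]$ is invertible in $R$. If $\g$ is of type $A_2$, it is an isomorphism if and only if $[2][3]$ is invertible in $R$.
\end{theorem}

\begin{proof}
The condition says that $R$ is an $\A'$-algebra.

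\emph{Sufficiency.} By base change it is enough to treat $R=\A'$. By \eqref{gr}, it is enough to show that the surjections
\begin{equation}\label{sigma}
\bP_R\otimes\ff_n\longrightarrow\hD_{R,\le n}/\hD_{R,\le n-1}
\end{equation}
are injective. By Krull's intersection theorem, the finitely generated module $\A'\otimes\ff_n$ embeds in the product of its quotients by the powers of the maximal ideals $\mathfrak m\subset\A'$. So it suffices to prove that \eqref{sigma} is injective for the Artinian rings $R=\A'/\mathfrak m^s$.

Let $\mu$ run over the partitions with all parts at least $3$, including the empty one. Put $\gamma_\mu=\prod_a\gamma_{\mu_a}$ and $R_\mu=R/(v^{2\mu_1}-1,v^{2\mu_2}-1,\dots)$. Filter $R\otimes\ff$ by the powers of $\zeta_3$, then filter the subquotients by the powers of $\zeta_4$, and so on. Proposition~\ref{prop:tors} gives the following inequality of lengths of $R$-modules:
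\begin{equation}\label{upper}
\len(R\otimes\ff_{\le n})\le\sum_\mu\len\big(R_\mu\otimes\bff_{\le n-h|\mu|}\big).
\end{equation}

For a $\bP_R$-module $X$, let $L(X)$ be the length of its localization at the prime $\mathfrak m\bP_R$. We have $\cZ_R=\bigoplus_\mu R_\mu[C^{\pm1}]\gamma_\mu$. Let $J\subset\hD_R$ be the ideal generated by the $\gamma_m$. By Proposition~\ref{prop:PBW} and Theorem~\ref{thm:DCK}, the associated graded module of the $J$-adic filtration is $\bigoplus_\mu\gamma_\mu\tUi_{R_\mu}$. By Lemma~\ref{lem:Ups}, the associated graded of the submodule $\hD_{R,\le n}$ contains $\gamma_\mu\tUi_{R_\mu,\le n-h|\mu|}$ for each $\mu$. By \eqref{pi}, the quotient $\tUi_{R_\mu,\le j}/\tUi_{R_\mu,\le j-1}$ maps onto $\bP_{R_\mu}\otimes\bff_j$. Therefore
\[
L(\hD_{R,\le n})\ge\sum_\mu\len\big(R_\mu\otimes\bff_{\le n-h|\mu|}\big)\ge\len(R\otimes\ff_{\le n})=L(\bP_R\otimes\ff_{\le n}),
\]
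where the second inequality is \eqref{upper}. So the kernel of \eqref{sigma} has $L=0$. The module $\bP_R\otimes\ff_n$ is an iterated extension of copies of the domain $\bP_R/\mathfrak m\bP_R$, so it embeds in its localization. Hence the kernel is zero.

\emph{Necessity.} If $R$ is not an $\A'$-algebra, then $\g$ has type A, and $R$ has a residue field $\FF$ that is not an $\A'$-algebra. It suffices to show that $\Upsilon_\FF$ is not injective. In \eqref{adp} take
\[
i=2,\ S=[f_1,f_3]\ \text{ in rank at least }3;\qquad i=1,\ S=f_2^2f_0-[2]f_2f_0f_2+f_0f_2^2\ \text{ in rank }2.
\]
Then $[p]!=0$ in $\FF$, and $S'=0$ in $\bff$. Let $n$ be the height of $S'$.

We have $S'\ne0$ in $\FF\otimes\ff$. Indeed, $\ff$ is the Ore extension by $f_i$ of an algebra generated by the letters $f_j,f_j'$ $(j\ne i)$. The relations of that algebra are $f_j'f_j=vf_jf_j'$, which $\ad_i$ kills identically, and the images under the powers of $\ad_i$ of the Serre elements not involving $i$. In the degree of $S'$ all letters are primed, and the only relation is $[p]!\,S'=0$.

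Let $S'(B)$ be obtained by substituting $B_j$ for $f_j$. In $\tUi$ it lies in $\tUi_{\le n-1}$. By \eqref{pi}, if $u\in\tUi_\A\cap\tUi_{\le j}$, then $\pi_j(u)\in\bP_\A\otimes\bff_j$. By \eqref{gr} over $\Q(v)$, subtracting the corresponding words in the $B_l$ puts $u$ in $\tUi_{\le j-1}$. Repeating this, we write $S'(B)$ in $\tUi$ as a $\bP_\A$-linear combination $y$ of words of length less than $n$. No term of $S'(B)\in\tU$ contains $F_0$ twice, so these words can be chosen with at most one $B_0$. By Proposition~\ref{prop:PBW}(3), $\Upsilon_\A$ kills $S'(B)-y$.

It remains to see that $S'(B)-y\ne0$ in $\bS_\FF$. Consider the $\A$-algebra $\tU^0_\A\otimes\ff\otimes\ff$ defined by the relations of $\tU$. The elements $F_j+E_{\tau j}K_j'$ satisfy \eqref{Serre} in it, since each relation involves two nodes in each copy of $\ff$, where $\ff$ is free. After base change to $\FF$, the component of $S'(B)-y$ of height $n$ in the $F_j$ is $S'\ne0$.
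\end{proof}

\begin{corollary}\label{cor}
Let $\FF$ be a field that is an $\A$-algebra.
\begin{enumerate}
\item The natural map $\bS_R\to\tUi_R=\bD_R$ is an isomorphism if and only if $v^{2m}-1$ is invertible in $R$ for all $m\ge1$. For $R=\FF$ this means that $v$ is not a root of unity.
\item Suppose that $v^2\in\FF$ has finite order $\ell\ge3$, with $\ell\ge4$ in type $A_2$. Then $\bS_\FF$ is free over the central polynomial ring $\FF[\gamma_\ell,\gamma_{2\ell},\dots]$, and its quotient by these variables is $\tUi_\FF$. In $\bS_\FF$ we have
\[
[\Psi_{i,1},\Psi_{i,\ell-1}]=(v^2-v^{-2})\,v^{o_i\ell}\gamma_\ell\Psi_{i,0}^2\ne0.
\]
\item If $v\in\FF$ is a root of unity, then $\tUi_\FF$ is not finitely presented.
\end{enumerate}
\end{corollary}

\begin{proof}
The map in (1) is the composite of the surjections $\Upsilon_R$ and $\hD_R\to\bD_R$. By Proposition~\ref{prop:PBW}, the second is injective exactly when all $\gamma_m$ vanish in $\cZ_R$, that is, when all $v^{2m}-1$ are invertible. In that case $\Upsilon_R$ is injective too.

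Part (2) follows from Theorem~\ref{thm:main}, Proposition~\ref{prop:PBW}, and the coefficient of $zw^{\ell-1}$ in \eqref{R1}.

For (3), the algebra $\hD_\FF$ is finitely generated by Lemma~\ref{lem:Ups}. The kernel of $\hD_\FF\to\tUi_\FF$ is the union of the ideals $(\gamma_3,\dots,\gamma_m)$. This chain does not stabilize, by Proposition~\ref{prop:PBW}, so the kernel is not finitely generated.
\end{proof}

\section{Verification of the PBW property}\label{sec:PBW}

In this section we prove Proposition~\ref{prop:PBW} by constructing the regular representation of $\hD_R$. We write $\cZ=\cZ_R$ and $\hH=\hH_R$.

\subsection{The algebra $\hH$}

By Lemma~\ref{lem:Gamma}, the commutator $[\Psi_{i,a},\Psi_{j,b}]$ is a $\cZ$-linear combination of products $\Psi_{j,b'}\Psi_{i,a'}$ with $a'<a$ and $b'<b$. So the ordered monomials span $\hH$.

Consider the commutative ring $\cZ[y_{i,0}^{\pm1},y_{i,m}]$, with generating series $y_i(z)$. Let $\nu_i(z)$ be the $\cZ$-algebra map $y_j(w)\mapsto\chi_{ij}(z,w)y_j(w)$. These maps commute with each other, so the operators $y_i(z)\nu_i(z)$ satisfy \eqref{R1}. In this representation an ordered monomial sends $1$ to the same monomial in the $y_{i,m}$, plus terms of lower degree, where $\deg y_{i,m}=m$. This proves Proposition~\ref{prop:PBW}(1).

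\subsection{Left and right operators}

Make $V=\bN\otimes_\A\hH$ an algebra by the rule
\begin{equation}\label{smash}
\Psi_j(w)\cdot\mathsf a_j(w)(u)=\mathsf b_{\tau j}(\varphi_j(w))(u)\cdot\Psi_j(w)\qquad(u\in\bN).
\end{equation}
This is \eqref{R2} with $x$ in place of $B$. It is compatible with \eqref{R1}, because the automorphisms $\mathsf a,\mathsf b$ commute with each other and $\Gamma_{ij}$ has central coefficients. Multiplication also gives $V\cong\hH\otimes_\A\bN$.

For $u\in\bN$ and $y\in\hH$ put
\begin{align*}
D_i(z)(uy)&=\operatorname{CT}_t\big(\Delta(z\varphi_{\tau i}(t))\,\Psi_{\tau i}(t)\,\partial_{\tau i}(t)(u)\big)\,y,\\
D'_j(w)(yu)&=y\;\partial'_{\tau j}(\varphi_j(w))(u)\;\Psi_j(w).
\end{align*}
Here $\operatorname{CT}_t$ is the constant term in $t$. It is defined because each coefficient of $z^k$ is a Laurent series in $t$. For $a\in V$ put
\[
L_i(z)a=x_i(z)a-\xi^{-1}D_i(z)a,\qquad L'_j(w)a=a\,x_j(w)-\xi^{-1}D'_j(w)a.
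\]
Then $L_i(z)$ is right $\hH$-linear and $L'_j(w)$ is left $\hH$-linear.

\begin{lemma}\label{lem:comm}
The operators $L_i(z)$ and $L'_j(w)$ commute.
\end{lemma}

\begin{proof}
Let $u\in\bN$. The Leibniz rules give
\begin{align*}
D_i(z)\big(ux_j(w)\big)-\big(D_i(z)u\big)x_j(w)&=\delta_{j,\tau i}\,\Delta(z\varphi_j(w))\,\Psi_j(w)\,\mathsf a_j(w)(u),\\
D'_j(w)\big(x_i(z)u\big)-x_i(z)D'_j(w)u&=\delta_{j,\tau i}\,\Delta(z\varphi_j(w))\,\mathsf b_{\tau j}(\varphi_j(w))(u)\,\Psi_j(w).
\end{align*}
These are equal by \eqref{smash}. By Lemma~\ref{lem:der}, both $D_i(z)D'_j(w)u$ and $D'_j(w)D_i(z)u$ equal
\[
\operatorname{CT}_t\big(\Delta(z\varphi_{\tau i}(t))\,\Psi_{\tau i}(t)\,\partial_{\tau i}(t)\partial'_{\tau j}(\varphi_j(w))(u)\big)\,\Psi_j(w).
\]
Hence $[L_i(z),L'_j(w)]$ vanishes on $\bN$.

To extend this to $V=\bN\hH$, it suffices to prove
\begin{equation}\label{cov}
L'_j(w)\big(a\Psi_l(s)\big)=G_{lj}(s,w)\,\big(L'_j(w)a\big)\Psi_l(s)\qquad(a\in V).
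\end{equation}
Indeed, \eqref{cov} shows that the common kernel of the coefficients of $[L_i(z),L'_j(w)]$ is a right $\hH$-submodule. Right multiplication by $x_j(w)$ satisfies \eqref{cov}. For $D'_j(w)$ we may take $a=u\in\bN$. Move $\Psi_l(s)$ to the left of $u$, apply $D'_j(w)$, and move it back. The multipliers cancel, except the one of the removed current, which is evaluated at $\varphi_j(w)^{-1}$. Thus
\[
D'_j(w)\big(u\Psi_l(s)\big)=G_{l,\tau j}\big(s,\varphi_j(w)^{-1}\big)^{-1}\,\partial'_{\tau j}(\varphi_j(w))(u)\,\Psi_l(s)\Psi_j(w).
\]
By \eqref{R1} and the definition of $\Gamma_{lj}$, this equals $G_{lj}(s,w)\big(D'_j(w)u\big)\Psi_l(s)$.
\end{proof}

\subsection{The relations \eqref{R1}--\eqref{R3}}

Let $B_i(z)$ act on $V$ by $L_i(z)$, and let $\hH$ act by left multiplication. By Lemma~\ref{lem:comm}, these operators commute with the $L'_j(w)$ and with right multiplication by $\hH$. The latter operators generate $V$ from $1$, by induction on the number of letters $x$. So a relation among the former operators holds as soon as it holds on the vector $1$.

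This is clear for \eqref{R1} and \eqref{R2}. The sum in \eqref{NO} is the expansion of $D_{i_1}(z_1)$ by the Leibniz rule. So induction on the length gives $\no u\cdot1=u$ for every word $u$, and \eqref{R3} follows. Thus $V$ is a $\hD_R$-module.

Filter $\hD_R$ by the number of letters $B$. The leading term of $\no\rho$ is $\rho$, so there is a surjection $V\to\operatorname{gr}\hD_R$. The map $\hD_R\to V$, $a\mapsto a\cdot1$, is filtered, and the composite $V\to\operatorname{gr}\hD_R\to V$ is the identity. Hence $a\mapsto a\cdot1$ is bijective, and it sends $\no u\,y$ to $uy$. The argument applies to any set of homogeneous defining relations of $R\otimes\bN$, in particular to (N1)--(N3) when $[2]$ is invertible. This proves Proposition~\ref{prop:PBW}(2).

\subsection{Loop degree at most two}

Give $x_{i,k}$ the loop degree $|k|$. Let $V_d$ be the $R[C^{\pm1}]$-span of the products $\gamma_\mu uy$ of loop degree at most $d$, with $u$ a word in the $x$'s and $y$ a word in the $\Psi$'s. The coefficient of $z^p$ in $G_{ij}(z,w)$ involves only terms $\gamma_\mu w^e$ with $|\mu|+|e|\le p$. So $\Psi_{i,m}V_d\subset V_{d+m}$.

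Suppose that the coefficient of $z^k$ in $D_i(z)$ removes a letter $x_{\tau i,l}$. Then $\operatorname{CT}_t$ takes the coefficient of $t^{l-k}$ in a power series whose $t^p$-coefficient raises the loop degree of the remaining word by at most $p$. As $l-k\le|l|+|k|$, we get $B_{i,k}V_d\subset V_{d+|k|}$. Hence $\cF_2\cdot1\subset V_2$.

No $\gamma_m$ occurs in the products spanning $V_2$. By Lemma~\ref{lem:Gamma}, none arises when their factors $\Psi$ are put in order. So $V_2$ lies in the tensor product of $\bN$ with the $R[C^{\pm1}]$-span of the ordered monomials. This submodule maps isomorphically onto $V/(\gamma_m\mid m\ge3)\cong\bD_R$. This proves Proposition~\ref{prop:PBW}(3), and completes the proofs of Theorems~\ref{thm:DCK} and \ref{thm:main}.

\end{document}
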